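\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{result}{Result}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\Dir}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Sharp Order in Smale's Mean Value Problem\\ for Schlicht Normalized Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jatar and Ng bounded Smale's mean value quotient $S(P)$ of a Schlicht normalized polynomial in terms of its degree $d$ and the modulus $c$ of its leading coefficient. We improve their bound to one of optimal order. With $\varepsilon=d^{-1}\log(1/c)$, the supremum of $S(P)-1$ over leading coefficients of modulus at least $c$ has order
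\[
\min\Bigl\{\varepsilon\,\frac{(\log d)^{1/4}(\log\log d)^{1/2}}{(\log\log\log d)^{1/4}},\ \sqrt{\varepsilon\log(2e/\varepsilon)}\Bigr\},
\]
uniformly for $e^{-d}\le c\le d^{-2}$ and large $d$. For $c\ge e^{-\sqrt d}$ the error term $d^{-1/4+o(1)}$ thus becomes $d^{-1/2+o(1)}$. For fixed $\varepsilon$ we find the exact limit of the supremum. The upper bound comes from counting clusters of critical points of a Blaschke product in two ways. The lower bound comes from a quantitative version of the recent counterexamples to Smale's conjecture.
\end{abstract}

\section{Introduction and statement of results}

\subsection{The mean value problem and the leading coefficient}

For a polynomial $P$ of degree $d\ge2$ with $P(0)=0$ and $P'(0)\ne0$, put
\[
S(P)=\min_{P'(b)=0}\Bigl|\frac{P(b)}{bP'(0)}\Bigr|.
\]
Smale \cite{Sm} proved in 1981 that $S(P)\le4$ and conjectured that $S(P)\le1$. The conjecture was disproved in 2026 by an example found by GPT-6 Astra and analysed by Adamczewski and Colbrook \cite{AC}. Jatar and Ng \cite{JN2} then showed that $\sup_PS(P)>1.1018$, and Goel \cite{Go} showed that $\sup_PS(P)=4$.

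A bound close to $1$ therefore needs a hypothesis on $P$, and a natural one was found in \cite{JN}. Let $t(P)$ be the radius of the largest disk about $0$ on which the branch of $P^{-1}$ fixing $0$ is holomorphic. It is the modulus of a critical value. Rescaling the variable and the value does not change $S(P)$, so we may assume $P'(0)=t(P)=1$. Such a polynomial is called \emph{Schlicht normalized}. Let $\cP_{d,c}$ be the class of those of degree $d$ whose leading coefficient has modulus $c$. By a theorem of Dubinin, this class is empty unless $c\le d^{-1}(1-1/d)^{d-1}$; see \cite[Section 1.2]{JN}. Write $L_c=\log(1/c)$ and, for $0<s<1$,
\[
g(s)=(1+s)^2s^{-2s/(1+s)},\qquad R(s)=(1-s^2)^{-2}s^{-4s^2/(1-s^2)} .
\]
These functions increase from $1$ to $4$ and from $1$ to $\infty$ respectively.

\begin{result}[Jatar and Ng; {\cite[Theorem 1 and its proof]{JN}}]\label{resJN}
Let $P\in\cP_{d,c}$. Then $S(P)\le g(s)$, where $R(s)=c^{-1/d}$. If $d\ge15L_c$, then
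\[
S(P)\le1+3\sqrt{(L_c/d)\log(2ed/L_c)} .
\]
If $c\ge e^{-\sqrt d}$ and $d\ge169$, then $S(P)\le1+3d^{-1/4}\sqrt{\log(2e\sqrt d)}$.
\end{result}

Result \ref{resJN} rests on the following covering theorem.

\begin{result}[Cunningham \cite{Cu}]\label{resCu}
The largest disk about $0$ covered by every Schlicht function whose image has logarithmic capacity $R(s)$ has radius $1/g(s)$.
\end{result}

To our knowledge, Result \ref{resJN} is the best bound known for these classes.

\subsection{Statement of results}

For $d\ge20$ define
\[
\Lambda(d)=\frac{(\log d)^{1/4}(\log\log d)^{1/2}}{(\log\log\log d)^{1/4}},\qquad
M(d,c)=\sup\{S(P):P\in\cP_{d,c'},\ c'\ge c\}.
\]
Our main result is a bound that is linear in $L_c/d$.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ such that, for all $d\ge20$, all $c$ and all $P\in\cP_{d,c}$,
\[
S(P)\le1+C\,\frac{L_c}{d}\,\Lambda(d).
\]
\end{theorem}

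Every factor of $\Lambda(d)$ is correct, as the next theorem shows.

\begin{theorem}\label{thm2}
For all sufficiently large $d$ and all $c\in[e^{-d},d^{-2}]$,
\[
M(d,c)-1\asymp\min\Bigl\{\frac{L_c}{d}\,\Lambda(d),\ \sqrt{\frac{L_c}{d}\log\frac{2ed}{L_c}}\Bigr\},
\]
with absolute implied constants.
\end{theorem}

For exponentially small $c$ we obtain the exact limit.

\begin{theorem}\label{thm3}
For each $s\in(0,1)$ we have $\lim_{d\to\infty}M(d,R(s)^{-d})=g(s)$.
\end{theorem}

The following is immediate from Theorems \ref{thm2} and \ref{thm3}.

\begin{corollary}
For large $d$ we have $M(d,e^{-\sqrt d})-1\asymp\Lambda(d)/\sqrt d$. For a sequence $c_d\le d^{-2}$, we have $M(d,c_d)\to1$ if and only if $c_d^{1/d}\to1$.
\end{corollary}

We do not determine the best constants in Theorem \ref{thm2}, nor the exact order in the remaining window $d^{-2}<c<d^{-1}$, where Theorem \ref{thm1} still applies. Also, the bounds of \cite{JN} hold at every critical point on the boundary of the maximal univalent lemniscate. Ours concern Smale's quantity $S(P)$, the minimum over all critical points.

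\subsection{Notation and background}

We write $\D_r=\{|z|<r\}$, $\D=\D_1$, and $\HH$ for the upper half-plane. Unless stated otherwise, $C,C_0,C_1,\dots$ and the constants implied by $O$, $\lesssim$, $\asymp$ are absolute, and $C$ may change from line to line. Standard facts on univalent functions and capacity can be found in \cite{Du,Ra}. For $f=\sum f_jw^j$ holomorphic in $\D$ put
\[
\Dir(f)=\frac1\pi\int_\D|f'|^2\,dA=\sum j|f_j|^2 .
\]
This does not increase when $f$ is precomposed with a univalent self-map of $\D$. If $f(0)=0$, the Cauchy--Schwarz inequality gives, for any $\omega_1,\dots,\omega_m\in\D$,
\begin{equation}\label{kernel}
\Bigl(\sum_j|f(\omega_j)|\Bigr)^2\le\Dir(f)\sum_{i,j}|\log(1-\omega_i\overline{\omega_j})| .
\end{equation}

Theorem \ref{thm1} is proved in Section \ref{sec2}. Section \ref{sec3} prepares the examples, and Section \ref{sec4} proves Theorems \ref{thm2} and \ref{thm3}. The examples use two ideas from earlier work. The first is to turn a locally univalent function into a polynomial with all its critical points near a prescribed curve. This comes from the original counterexample; see \cite{AC} and \cite[Proposition 4.3]{JN2}. The second is due to Goel \cite{Go}. It is to pair a function built from $\int e^{t^n}dt$ with a univalent map whose thin channels carry the places where that function is small to a place where $|z|$ is small. What we add is control of the degree and of the leading coefficient.

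\section{Proof of the upper bound}\label{sec2}

In this section $N$ is a large parameter and $\kappa=\sqrt{(\log N)/N}$. For $a\in\HH$ we put $m_a(s)=(s-a)/(s-\bar a)$, so that
\[
|1-m_a(s)|=\frac{2\im a}{|s-\bar a|},\qquad 1-|m_a(s)|^2=\frac{4\im a\,\im s}{|s-\bar a|^2}.
\]

\subsection{Three lemmas}

The first lemma is a form of the classical area principle for non-overlapping domains.

\begin{lemma}\label{area}
Let $f(w)=we^{h(w)}$ be bounded and univalent in $\D$. Then
\[
\log\capa\overline{f(\D)}-\re h(0)\ge\tfrac12\Dir(h).
\]
If $h$ is holomorphic on $\overline\D$ and $|h'|\le\frac12$, the left side is at most $2\Dir(h)$.
\end{lemma}

\begin{proof}
Let $we^{h^*(1/w)}$ map $\{|w|>1\}$ conformally onto the unbounded complementary component of $\overline{f(\D)}$. Measure area by $|z|^{-2}dA$. As $\rho\to\infty$, the images of $\{1/\rho<|w|<1\}$ and $\{1<|w|<\rho\}$ have areas $2\pi\log\rho+\pi\Dir(h)+o(1)$ and $2\pi\log\rho+\pi\Dir(h^*)+o(1)$. Hence
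\[
2\bigl(\log\capa\overline{f(\D)}-\re h(0)\bigr)=\Dir(h)+\Dir(h^*)+\mathcal A/\pi,
\]
where $\mathcal A$ is the area omitted by both maps. This proves the first claim.

Under the second hypothesis $\mathcal A=0$, and $z=we^{h(1/\bar w)}$, $|w|\ge1$, is a $3$-quasiconformal extension of $f$. The function $z\mapsto\re h(1/\bar w)$ has boundary values $\log|z|$ on $f(\partial\D)$. The bounded harmonic function in the exterior with these values has Dirichlet integral $\pi\Dir(h^*)$. By the Dirichlet principle, $\Dir(h^*)\le3\Dir(h)$.
\end{proof}

\begin{lemma}\label{self}
Let $\chi:\HH\to\HH$ be univalent with $\im\chi(s)\ge\im s$. Then $|\chi'(s)-1|\le\im(\chi(s)-s)/\im s$. If $\im\chi(a)\le(1+1/N)\im a$, then $\hat\chi=m_{\chi(a)}\circ\chi\circ m_a^{-1}$ satisfies $\Dir(\hat\chi-\mathrm{id})\le4/N$, and
\[
\chi(s)-\chi(a)=s-a+O(\kappa\im a)\qquad\text{for }|s-a|\le20\im a,\quad\im s\ge(\im a)/N .
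\]
\end{lemma}

\begin{proof}
The first claim is the Schwarz--Pick inequality for $\chi(s)-s$. It gives $\re\hat\chi'(0)\ge1-2/N$. Since $\Dir(\hat\chi)\le1$, we get $\Dir(\hat\chi-\mathrm{id})\le2-2\re\hat\chi'(0)\le4/N$. For $s$ as stated, $\omega=m_a(s)$ satisfies $|1-\omega|\gtrsim1$ and $1-|\omega|^2\gtrsim1/N$. So $\hat\chi(\omega)=\omega+O(\kappa)$ by \eqref{kernel}, and the last claim follows.
\end{proof}

The third lemma is a quantitative statement of Sturm--Hurwitz type.

\begin{lemma}\label{osc}
For each $K\ge1$ there are $T_0,c_K>0$ with the following property. Let $T\ge T_0$ and let $v$ be harmonic on the closed half-disk $\{|z|\le4,\ \im z\ge0\}$. Suppose that $v\le KT$, that $|v|\le1$ for $|z-i|\le\frac15$, and that $v\ge T$ on $[-4,4]$ outside $m$ intervals of length at most $e^{-T}$. Then $m\ge c_K\log T$.
\end{lemma}

\begin{proof}
We may assume $m\le\log T$. Transfer $v$ to $\overline\D$ by the conformal map with $i\mapsto0$ and $0\mapsto1$, which is Lipschitz. The diameter becomes an arc $J$ centred at $1$, and the exceptional intervals lie within $O(e^{-T})$ of points $z_1,\dots,z_m\in\partial\D$. Let $\langle\cdot\rangle$ denote the mean over $\partial\D$. Then $\langle|v-T|\rangle\le4KT$. Since $|v|\le1$ near $0$, the Fourier coefficients of $v$ satisfy $|\hat v(j)|\le C^{|j|}$. Put
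\[
Q(z)=\Bigl|\frac{1+z}2\Bigr|^{2l}\prod_{j=1}^m|z-z_j|^2,\qquad l=l_0(m+1).
\]
Fix $\rho<1$ with $|1+z|\le2\rho^2$ on $\partial\D\setminus J$, so that $Q\le\rho^{4l}4^m$ there. Jensen's inequality on the arc $|1+z|\ge2\rho$ gives $\langle Q\rangle\ge\rho^{2l}e^{-C(m+1)}$. So for a suitable integer $l_0=l_0(K)$ we have $Q\le\langle Q\rangle/(8K)$ off $J$. For large $T$ the same holds on the exceptional arcs, where $Q\lesssim4^me^{-2T}$. Elsewhere $v\ge T$, and so $\langle Q(v-T)\rangle\ge-\frac12T\langle Q\rangle$. Since $|\hat Q(j)|\le\langle Q\rangle$,
\[
\tfrac12T\langle Q\rangle\le\langle Qv\rangle\le\langle Q\rangle\sum_{|j|\le l+m}C^{|j|}.
\]
The lemma follows.
\end{proof}

\subsection{Counting clusters of critical points}

\begin{proposition}\label{upper}
There are absolute constants $N_0,C_0,A$ such that the following holds. Let $d\ge20$, $P\in\cP_{d,c}$ and $\varepsilon=L_c/d$. If $N_0\le N\le1/\varepsilon$ and $N^2\log\log N\ge C_0\log d$, then
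\[
\log S(P)\le10A\,\varepsilon\sqrt{N\log N}.
\]
\end{proposition}

\begin{proof}
Put $\sigma=\log S(P)$ and suppose that the inequality fails. We may assume $\log d\le N^3$.

For $0\le h\le1$ let $X_h$ be the component of $\{|P|<e^h\}$ containing $0$. It is simply connected. Let $\psi_h:\D\to X_h$ be conformal with $\psi_h(0)=0$ and $\psi_h'(0)>0$, so that $\psi_0=P^{-1}$. Define the univalent map $\Psi_h$ on $\HH$ by $e^{i\Psi_h(s)}=\psi_h(e^{is})$, and put
\[
\theta_h=\Psi_1^{-1}\circ\Psi_h,\qquad\iota_h=\Psi_h^{-1}\circ\Psi_0 .
\]
Then $\theta_0=\theta_h\circ\iota_h$. By the Schwarz lemma, these self-maps of $\HH$ do not decrease imaginary parts.

Since $L_c\ge1$, we have $\capa\overline{X_1}\le\capa\{|P|\le e\}=(e/c)^{1/d}\le e^{2\varepsilon}$. Lemma \ref{area} therefore gives
\begin{equation}\label{global}
0\le\log\psi_1'(0)\le2\varepsilon,\qquad\int_{\HH\cap\{0<\re\xi<2\pi\}}|\Psi_1'(\xi)-1|^2\,dA\le4\pi\varepsilon .
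\end{equation}

\medskip\noindent\emph{Step 1: choice of a point and a scale.} Define
\[
q(\tau)=\int_\HH|\Psi_1'(\xi)-1|^2\,\frac{\im\tau+\im\xi}{|\tau-\bar\xi|^2}\,dA(\xi),
\]
\[
p(\zeta)=\varepsilon+\im(\theta_0(\zeta)-\zeta)+q(\theta_0(\zeta)),\qquad u(\zeta)=\sigma+\im(\zeta-\Psi_0(\zeta)).
\]
Both $p$ and $u$ are harmonic functions of $w=e^{i\zeta}\in\D$. At $w=0$ we have $u=\sigma$, and $p\le(3+2\pi)\varepsilon\le10\varepsilon$ by \eqref{global}.

The open set $\{\log(1/|w|)>Np\}$ contains $0$, and it is relatively compact in $\D$ because $p\ge\varepsilon$. By the maximum principle, $u-\sigma p/(10\varepsilon)\ge0$ at one of its boundary points $e^{i\zeta_0}$. With $y=\im\zeta_0$ we thus have
\begin{equation}\label{point}
p(\zeta_0)=y/N,\qquad u(\zeta_0)\ge A\kappa y .
\end{equation}
Harnack's inequality gives $y\le10N\varepsilon\coth(y/2)$. Hence $1/d\le y\le11$.

\medskip\noindent\emph{Step 2: near $\zeta_0$ the maps are almost translations.} Put
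\[
\tau_0=\theta_0(\zeta_0),\qquad\Delta(\tau)=\Psi_1(\tau)-\Psi_1(\tau_0)-(\tau-\tau_0),\qquad\alpha_0=y^{-1}\Delta\circ m_{\tau_0}^{-1}.
\]
By \eqref{point}, $y\le\im\tau_0\le(1+1/N)y$ and $q(\tau_0)\le y/N$. The latter implies
\[
\int_\D|(1-\omega)\alpha_0'(\omega)|^2\,dA\lesssim1/N .
\]
Hence $|(1-\omega)\alpha_0'(\omega)|\lesssim N^{-1/2}/(1-|\omega|)$. Integrate along radii, using $|1-\omega|\le2|1-t\omega|$ for $0\le t\le1$. This gives $|(1-\omega)\alpha_0(\omega)|\lesssim N^{-1/2}|\log(1-|\omega|)|$. It follows that $\alpha(\omega)=(1-\omega)^2\alpha_0(\omega)$ satisfies $\Dir(\alpha)\lesssim1/N$.

By \eqref{kernel}, $\Delta(\tau)=O(\kappa y)$ for $|\tau-\tau_0|\le30y$ and $\im\tau\ge y/N$. Combining this with Lemma \ref{self} for $\theta_0$, we obtain
\begin{equation}\label{transl}
|\Psi_0(\zeta)-\Psi_0(\zeta_0)-(\zeta-\zeta_0)|\le A_0\kappa y\qquad(|\zeta-\zeta_0|\le20y,\ \im\zeta\ge y/N),
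\end{equation}
where $A_0$ is absolute and independent of $A$. We take $A=2A_0+2$.

\medskip\noindent\emph{Step 3: there are few clusters.} Fix $h=\kappa y\le1$, and put $\iota=\iota_h$ and $s_0=\iota(\zeta_0)$. Then $y\le\im s_0\le\im\tau_0$, so Lemma \ref{self} applies to $\iota$ at $\zeta_0$ and to $\theta_h$ at $s_0$. The functions $f_1=\hat\theta_h-\mathrm{id}$ and $f_2=\alpha\circ\hat\theta_h$ vanish at $0$ and satisfy $\Dir(f_j)\lesssim1/N$.

The function $B=e^{-h}P\circ\psi_h$ is a Blaschke product of degree at most $d$ with $B(0)=0$. Call $s\in\HH$ \emph{critical} if $B'(e^{is})=0$, and \emph{near} if $|s-s_0|\le5y$. We claim that
\begin{equation}\label{big}
\max(|f_1(\omega)|,|f_2(\omega)|)\ge1/49\qquad\text{if $\omega=m_{s_0}(s)$ with $s$ near and critical.}
\end{equation}
Suppose not. Since $|1-\omega|\ge2/7$, we get $|1-\hat\theta_h(\omega)|\ge1/7$. So $\tau=\theta_h(s)$ satisfies $|\tau-\tau_0|\le15y$ and $|\Delta(\tau)|\le y$. The point $b=e^{i\Psi_1(\tau)}\in X_h$ is a critical point of $P$, so $e^\sigma|b|\le|P(b)|<e^h$. Therefore $\zeta'=\zeta_0+\Psi_1(\tau)-\Psi_0(\zeta_0)$ satisfies
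\[
|\zeta'-\zeta_0|\le16y,\qquad\im\zeta'\ge u(\zeta_0)-h\ge(2A_0+1)\kappa y .
\]
By \eqref{transl} and Rouch\'e's theorem on $|\zeta-\zeta'|\le2A_0\kappa y$, the map $\Psi_0$ takes the value $\Psi_1(\tau)$. Thus $b\in X_0$. But $P$ is univalent on $X_0$, and \eqref{big} follows.

Put $y_1=yN^{-30}$. By \eqref{big} and \eqref{kernel} with one point, every near critical point has $\im s\lesssim ye^{-N/C}$, and so $\im s<y_1$.

Among the near critical points with $\im s\ge y_1/d^2$, choose a maximal set $Z$ with mutual distances at least $yN^{-10}$. We think of its elements as the centres of clusters. Apply \eqref{kernel} to $f_1$ and $f_2$ at the points $m_{s_0}(Z)$. The diagonal terms are $O(\log d+\log N)$ and the others are $O(\log N)$. So $N|Z|^2\lesssim|Z|\log d+|Z|^2\log N$, and for large $N$
\begin{equation}\label{few}
|Z|\lesssim(\log d)/N .
\end{equation}

\medskip\noindent\emph{Step 4: there are many clusters.} Put $v(s)=\log|B'(e^{is})|$ and $k(\zeta)=\im(\iota(\zeta)-\zeta)\ge0$. Differentiating $B(e^{i\iota(\zeta)})=e^{i\zeta-h}$ gives
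\begin{equation}\label{vform}
v(\iota(\zeta))=k(\zeta)-h-\log|\iota'(\zeta)| .
\end{equation}
In particular $|v(s_0)|\le1$.

Let $\eta=A_1y/N$, with $A_1$ a large absolute constant. Since $k(\zeta_0)\le y/N$, the Poisson formula above the line $\im\zeta=\eta$ gives
\[
\int_{|x-\re\zeta_0|\le y}k(x+i\eta)\,dx\lesssim y^2/N .
\]
Hence $k(x+i\eta)\le\eta/20$ on at least half of this interval. Choose $\gtrsim N$ such points $\zeta_1=x+i\eta$ with mutual distances at least $\eta$, and for each put $s_1=\iota(\zeta_1)$. Then $\eta\le\im s_1\le1.05\eta$, and $|s_1-s_0|\le2y$ by Lemma \ref{self}.

On the disk $|\zeta-\zeta_1|\le\eta/2$, Harnack's inequality and Lemma \ref{self} give $|\iota'-1|\le0.3$. So the image of its interior contains $\{|s-s_1|\le\eta/4\}$. The latter disks are pairwise disjoint, and $|v|\le1$ on them by \eqref{vform}.

Fix one point $s_1$. Let $W$ be the closed upper half-disk with centre $\re s_1+iy_1$ and radius $4(\im s_1-y_1)$. By Step 3, $v$ is harmonic on $W$. Points of $W$ are at hyperbolic distance $O(\log N)$ from $s_1$, and $1-|B(e^{is_1})|\le h+\eta\le y$. The Schwarz--Pick inequality then gives $1-|B(e^{is})|\le N^Cy$ on $W$, and so $v\le C\log N$ on $W$.

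It remains to bound $v$ from below on the diameter of $W$. By the Poisson--Jensen formula,
\[
v(s)=v_+(s)-\sum_{s'\text{ critical}}G(s,s'),\qquad G(s,s')=\log\Bigl|\frac{s-\overline{s'}}{s-s'}\Bigr|,
\]
where $v_+$ is the Poisson integral of the boundary values of $v$, and multiplicities are counted. On $\partial\D$ we have $|B'|\ge1$, and the mean of $|B'|$ is $\deg B\le d$. Jensen's inequality gives $v_+(s_0)\le\log(Cd/y)$. Hence $\sum G(s_0,s')\lesssim N^3$.

Put $w_1=e^{is_1}$, so that $|B(w_1)|\le e^{-h}$. For real $x$ with $|x-\re s_1|\le5\eta$, Julia's lemma gives
\[
|B'(e^{ix})|\ge\frac{1-|B(w_1)|}{1+|B(w_1)|}\cdot\frac{1-|w_1|^2}{|e^{ix}-w_1|^2}\gtrsim\frac h\eta\gtrsim\sqrt N .
\]
So $v_+\ge\frac13\log N$ on the diameter.

Let $s$ be a point of the diameter with $\dist(s,Z)\ge2yN^{-10}$. We use the bounds
\[
\frac{2\im s\,\im s'}{|s-\overline{s'}|^2}\le G(s,s')\le\frac{2\im s\,\im s'}{|s-s'|^2},
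\]
valid for any two points of $\HH$. If $|s-s'|\ge yN^{-10}$, they give $G(s,s')\lesssim N^{-10}G(s_0,s')$, so these terms sum to $O(N^{-7})$. There are at most $d$ other critical points $s'$. By the maximality of $Z$ they have $\im s'<y_1/d^2$, so each contributes at most $8/d^2$. Therefore $v(s)\ge\frac14\log N$.

Now Lemma \ref{osc}, with $T=\frac14\log N$, shows that $\gtrsim\log\log N$ points of $Z$ lie within $5\eta$ of $\re s_1$. Each point of $Z$ is counted for $O(1)$ choices of $s_1$. Hence $|Z|\gtrsim N\log\log N$. This contradicts \eqref{few} if $C_0$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Take $N=C'\sqrt{\log d/\log\log\log d}$ with $C'$ a large absolute constant. Then $N\ge N_0$, $N^2\log\log N\ge C_0\log d$ and $\sqrt{N\log N}\asymp\Lambda(d)$. Let $\varepsilon=L_c/d$. If $N\varepsilon\le1$, use Proposition \ref{upper} and $S(P)\le4$. If $1/N<\varepsilon\le1/15$, Result \ref{resJN} gives
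\[
S(P)-1\le3\varepsilon\sqrt{\varepsilon^{-1}\log(2e/\varepsilon)}\lesssim\varepsilon\sqrt{N\log N}.
\]
If $\varepsilon>1/15$, the bound $S(P)\le4$ suffices. \qed

\section{Preliminary constructions for the lower bounds}\label{sec3}

The notation internal to Section \ref{sec2} is not used again.

\subsection{From locally univalent functions to polynomials}

\begin{lemma}\label{transfer}
There is an absolute constant $C$ with the following property. Let $Y\supset\overline{\D_r}$ be a closed Jordan domain. Let $G$ be the Green function of its complement with pole at $\infty$, extended by $0$ to $Y$. Let $0<\delta\le1\le T$, and let $\varphi$ be holomorphic on $Y_\delta=\{G<\delta\}$ with $\varphi(0)=0$. Suppose that $1/r$, $|z|$, $|\varphi|$ and $1/|\varphi'|$ are at most $e^T$ on $Y_\delta$. Suppose also that $\frac12\le Kr\le2$, that $d\delta\ge C(T+\log d)$, and that
\begin{equation}\label{collar}
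\log\Bigl|\frac{\varphi(z)}{Kz}\Bigr|\ge\frac{32}{d\delta}\log\frac{|z|}r\qquad(z\in Y_\delta\setminus Y).
\end{equation}
Then there are $c$ and $P\in\cP_{d,c}$ with
\[
\log S(P)\ge\log\frac K{|\varphi'(0)|}-\frac Cd,\qquad L_c\le d\log\frac{|\varphi'(0)|\capa Y}{Kr}+\log d+C .
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the exterior conformal map of $Y$. Put $z(s)=\Phi(e^s)$ and $\phi(s)=\varphi(z(s))$ for $0<\re s<\delta$. The Faber polynomials of $Y$ satisfy $F_j(\Phi(w))=w^j+\sum_{l\ge1}c_{jl}w^{-l}$, with $\sum_ll|c_{jl}|^2\le j$ by the Grunsky inequalities. So $|F_j(z(s))-e^{js}|\le\sqrt{j/\re s}$. On $Y_\delta$ we have $\varphi=\sum\alpha_jF_j$ with $|\alpha_j|\le e^{T-j\delta}$. Put
\[
Q_0=\sum_{j<d}\alpha_jF_j+e^{-d\delta/2}F_d .
\]
Then $Q_0(z(s))=\phi(s)+e^{d(s-\delta/2)}+O(e^{-d\delta/10})$ for $\delta/8\le\re s\le7\delta/8$. By the maximum principle, $Q_0-\varphi=O(e^{-d\delta/10})$ on $Y$.

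Subtract an affine function from $Q_0$ to obtain $Q$ with $Q(0)=0$ and $Q'(0)=\varphi'(0)$. By Cauchy's estimates,
\[
Q(z(s))=\phi(s)+e^{d(s-\delta/2)}+\rho(s),\qquad|\rho|+|\rho'|\le e^{-d\delta/20}
\]
in the strip $\delta/4\le\re s\le3\delta/4$. In this strip $e^{-2T}/d\lesssim|\phi'|\lesssim de^T$, where the lower bound uses $|\Phi'(w)|\ge(1-|w|^{-2})\capa Y$.

On $\{G=\delta/4\}$ we therefore have $|Q'-\varphi'|<|\varphi'|$, so $Q'$ has no zeros on or inside this curve. On $\{G=3\delta/4\}$ the exponential term dominates the derivative. Since $z'(s)$ winds once about $0$, $Q'$ has $d-1$ zeros inside that curve. Thus every critical point of $Q$ is $b=z(s)$ with $s$ in the strip, and
\begin{equation}\label{crit}
de^{d(s-\delta/2)}=-\phi'(s)-\rho'(s).
\end{equation}

The functions $w_0=\log(|z|/r)$, $w_1=\log|\phi/(Kz)|$ and $w_2=w_0+w_1-\re s$ are harmonic for $0<\re s<\delta$. They are nonnegative, because $0\le G\le w_0$ and \eqref{collar} holds. Hence $|\nabla w_j|\le8w_j/\delta$ in the strip. Since $w_2\le T+1$, this gives
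\[
|\phi'/\phi|\le8(w_0+w_1)/\delta,\qquad|\phi'/\phi-1|\le8w_2/\delta,\qquad|\phi'/\phi|\le d/4 .
\]
By \eqref{crit}, $Q(b)=\phi-\phi'/d+O(1/d)$. Also $|\phi|\ge\frac12$. So $\log|Q(b)|\ge\log|\phi|-2|\phi'/\phi|/d-O(1/d)$. Together with \eqref{collar} this yields
\[
\log\Bigl|\frac{Q(b)}{Kb}\Bigr|\ge-O(1/d),\qquad\log\frac{|Q(b)|}{Kr}\ge\re s+\frac{w_2}2-O(1/d).
\]
The first inequality is the required bound for $S(Q)$.

If $w_2\le\delta/16$, then $|\phi'|\ge\frac14$, and \eqref{crit} gives $\re s\ge\delta/2-(\log d+O(1))/d$. If $w_2>\delta/16$, then \eqref{crit} and $|\phi'|\gtrsim e^{-2T}/d$ give $\re s\ge\delta/2-\delta/32$. In both cases $|Q(b)|\ge Kre^{\delta/2}(Cd)^{-1/d}$, so the same bound holds for $t(Q)$. The Schlicht normalization $P$ of $Q$ has
\[
c=(e^{\delta/2}\capa Y)^{-d}\,t(Q)^{d-1}\,|\varphi'(0)|^{-d},
\]
and the bound for $L_c$ follows.
\end{proof}

\subsection{A domain with spiral arms}

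Let $N$ be large and let $k\ge1$ be an integer with $\log k\le N^3$. From now on $o(\cdot)$ refers to $N\to\infty$, uniformly in $k$. Put
\[
\ell=\frac1{kN},\quad\lambda=N^2\log\log N,\quad n=k\lceil N\log\log N\rceil,\quad H=4\log N,\quad\gamma=\frac1{1-iN}.
\]
Note that $1/n=o(\ell)$ and $H^{1/n}=e^{O(\ell)}$. For $\tau\in\D$ define
\[
v=\frac{1+\tau^n}{1-\tau^n},\qquad u=H(1-v^4),\qquad\psi(\tau)=\tau(1-\tau^n)^{-\gamma/n}.
\]
Then
\begin{equation}\label{psi}
\log\psi=\log\tau+\frac\gamma n\log\frac{1+v}2,\qquad\frac{\tau\psi'}\psi=1+\frac{\gamma(v-1)}2 .
\end{equation}
Since $\re(\gamma^{-1}\tau\psi'/\psi)>\frac12$, the map $\psi$ is spirallike, and hence univalent. On $\Sigma=\{\tau:|\arg v|<\pi/4\}$ put
\[
\eta=\tau\bigl(H(1+v)^2(1+v^2)\bigr)^{1/n}.
\]
Then $\eta^n=-u$, and $\eta$ maps $\Sigma$ conformally onto the plane slit along the $n$ rays where $u\ge H$. Let $S_j$ be the sector $|\arg\tau-2\pi j/n|\le\pi/n$. The function $u$ maps the interior of $\Sigma\cap S_j$ conformally onto $\mathbb C\setminus[0,\infty)$.

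Choose $t_j\in[2\pi/k,4\pi/k)$ with $2\pi j/n+t_j\in(2\pi/k)\mathbb Z$. Then choose $U_j\equiv\pi/2\pmod{2\pi}$ within $\pi$ of $H\exp(4nt_j/\im\gamma)$. Thus $\log U_j\asymp\lambda$. Define the \emph{arms} and their enlargements by
\begin{align*}
A_j&=\{\tau\in\Sigma\cap S_j:\ \dist(u,[H,\infty))\ge\tfrac15,\ |u|\le U_j\},\\
A_j^*&=\{\tau\in\Sigma\cap S_j:\ \dist(u,[H,\infty))\ge\tfrac1{10},\ |u|\le U_j+\tfrac1{10}\}.
\end{align*}
The union of the $A_j$ is a closed Jordan domain. On $A^*=\bigcup A_j^*$ we have $|\psi/\tau|=e^{O(\ell)}$ by \eqref{psi}. Fix $C_1\ge2$ such that the coordinate
\[
w=e^{-C_1\ell}\psi(\tau)
\]
satisfies $|w|\le e^{-2\ell}$ on $A^*$. For $\tau\in\Sigma$ define
\[
\cE(w)=\int_0^{\eta}e^{-t^n}dt,\qquad\mu=\cE'(0)=e^{C_1\ell}(8H)^{1/n}=e^{O(\ell)},
\]
and put $r_1=e^{-(C_1+4)\ell}$.

\begin{lemma}\label{arms}
The following hold for large $N$.
\begin{itemize}
\item[(a)] The disk $|w|\le r_1e^\ell$ lies in the image of $\bigcup A_j$. On it $u=o(1)$ and $\cE(w)=\mu w(1+\omega(w))$, where $\omega$ is a function of $w^n$, $\omega(0)=0$ and $\omega=o(1/n)$.
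\item[(b)] Let $\tau\in A^*$. If $\dist(u,[0,\infty))\le\frac15$, then $|\cE/w|\ge e^{-O(\ell)}$. If $\dist(u,[H,\infty))\le\frac15$, then $|\cE|\ge1+N/k$.
\item[(c)] If $\tau\in A_j^*$ and $|u|\ge U_j$, then $|\cE|\ge1-2/n$, and $w$ is within $O(\ell)$ of a $k$-th root of unity.
\item[(d)] On $A^*$, both $\log|\cE|$ and $\bigl|\log|\cE'|\bigr|$ are at most $e^{O(\lambda)}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\cE=\eta\int_0^1e^{ut^n}dt$.

(a) If $|\tau|\le e^{-2\ell}$, then $|\tau|^n\le(\log N)^{-2}$, so $u=o(1)$. The quotients $\cE/\eta$, $(8H)^{-1/n}\eta/\tau$ and $\psi/\tau$ are then all $1+o(1/n)$. Now use Rouch\'e's theorem and the rotational symmetry.

(b) Here $\re e^{ux}\ge e^{-x/5}\cos(x/5)\ge1-x$ for $0\le x\le1$. So $|\cE|\ge(1-1/n)|\eta|$, and $|\eta|\ge|\tau|$ gives the first claim. In the second case $|\eta|\ge1$. The interval where $t^n\ge\frac34$ has length at least $1/(4n)$, so it adds $\gtrsim N^3/n$ to the real part of the integral. This exceeds $N/k+1/n$.

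(c) By \eqref{psi} and the choice of $U_j$,
\[
\log\psi=i(2\pi j/n+t_j)+t_j/N+O(1/n),
\]
which locates $w$. To estimate $|\cE|$, rotate so that $|\arg\eta|\le\pi/n$. Then
\[
\cE=\Gamma(1+\tfrac1n)-\frac1n\int_{-u}^\infty x^{1/n-1}e^{-x}dx=\Gamma(1+\tfrac1n)+\frac{\eta e^u}{nu}\bigl(1+O(1/|u|)\bigr).
\]
For the second equality, integrate along the ray from $-u$ in the direction $e^{\pm i\pi/4}$ that leads away from the real axis. We have $1-1/n\le\Gamma(1+1/n)\le1$.

If $\re u<-U_j^{1/3}$, the last term has modulus at most $1/n$. If $\re u>U_j^{1/3}$, its modulus is at least $3$, because $\log n\lesssim N^3$. In the remaining case $|\im u|=|u|+o(1)$ and $\arg u=\pm\pi/2+o(1)$. Since $U_j\equiv\pi/2\pmod{2\pi}$, the last term then has positive real part.

(d) On $A^*$ we have $(10H)^{-1/4}\le|v|\le e^{O(\lambda)}$ and $|u|\le e^{O(\lambda)}$. Use $d\cE/d\eta=e^u$, the identity $\tau\eta'/\eta=2v^3/(1+v^2)$, and \eqref{psi}.
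\end{proof}

\section{Sharpness: proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec4}

\subsection{Proof of Theorem \ref{thm3}}

The upper bound is in Result \ref{resJN}. For the lower bound let $K_0<g(s)$. Apply Result \ref{resCu} with a slightly smaller $s$, then dilate and rotate. This gives a Schlicht function $f$, univalent near $\overline\D$, with
\[
\capa f(\overline\D)<R(s),\qquad|f(1)|=\min_{\partial\D}|f|<1/K_0 .
\]
Take $k=1$. Let $Y$ be the image of $\bigcup A_j$ in the coordinate $z=f(w)$, and let $\varphi=\cE\circ f^{-1}$. By Lemma \ref{arms}, $Y$ contains a disk $\overline{\D_r}$ with $r=|f(1)|-o(1)$, and $|\varphi/z|>K$ on $\partial Y$ with $K=1/|f(1)|-o(1)$. Also $\varphi'\ne0$ on $Y$ and $\varphi'(0)=1+o(1)$.

Fix $N$ large and then $\delta$ small. For every sufficiently large $d$, Lemma \ref{transfer} gives $P\in\cP_{d,c}$ with $S(P)>K_0$ and $c>R(s)^{-d}$. \qed

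\subsection{Quantitative examples}

When $L_c$ is small we place arms only over a short arc, of length comparable to a parameter $X$.

\begin{proposition}\label{lower}
There are absolute constants $N_1,C_2,C$ such that the following holds. Let $N\ge N_1$, $\log k\le N^3$ and $d\ge ke^{C_2\lambda}$. Suppose that either
\[
\text{\rm(I)}\quad X=1,\qquad\text{or}\qquad\text{\rm(II)}\quad k\ge e^{C_2\lambda}\ \text{ and }\ k^{-1/10}\le X\le\tfrac1{10}.
\]
Then there are $c$ and $P\in\cP_{d,c}$ with
\[
\log S(P)\ge C^{-1}\ell X\sqrt{N\log N}-C/d,\qquad L_c\le C(d\ell X+1)+\log d .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: cutoff functions.} Write $\theta=\arg w\in(-\pi,\pi]$. In case (I) put $\chi_1=\chi_2=b_1=b_2=1$.

In case (II) take two fixed smooth functions of $\theta/X$ with values in $[0,1]$. The first is $1$ for $|\theta|\le X$ and $0$ for $|\theta|\ge1.5X$. The second is $1$ for $|\theta|\le4.5X$ and $0$ for $|\theta|\ge5X$. Convolve them with the normalized kernel $\cos^{2m}(\theta/2)$, where $m=\lfloor\sqrt k\rfloor$.

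We obtain Laurent polynomials $\chi_1,\chi_2$ in $w$ of degree at most $m$. On $\partial\D$ they take values in $[0,1]$ and have means $\asymp X$. Their $j$-th coefficients are $O(X(1+|j|X)^{-3})$. Let $b_i$ be the polynomial with $\re b_i=\chi_i$ on $\partial\D$ and $b_i(0)$ real. Then $\Dir(b_i)\lesssim1$, and $|b_i|\lesssim1$, $|b_i'|\lesssim1/X$ on $\overline\D$.

In the annulus $\bigl|\log|w|\bigr|\le1/m$ we have $|\chi_i'|\lesssim1/X$, and
\begin{equation}\label{negl}
|\chi_1|\le e^{-k^{1/4}}\ \text{ for }|\theta|\ge2X,\qquad|1-\chi_2|+|\chi_2'|\le e^{-k^{1/4}}\ \text{ for }|\theta|\le4X .
\end{equation}
Indeed $|\cos(x+iy)|^2=\cos^2x+\sinh^2y$, so the kernel is $O(\sqrt m\,e^{-mX^2/C})$ at angular distance at least $X/4$, and $mX^2\gtrsim k^{3/10}$.

\medskip\noindent\emph{Step 2: the coordinate $z$.} Put
\[
\beta=\frac1{\sqrt{N\log N}},\qquad a(w)=\frac\beta k\log\bigl(1-(1-4\beta)w^k\bigr),\qquad\sigma=\frac\beta k\log\frac1{4\beta}.
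\]
Then $\sigma\asymp\ell\sqrt{N\log N}$ and $\sigma=o(1/k)$. On $\overline\D$ we have $|a'|\le\frac14$, $|a|\lesssim\sigma$ and $\re a+\sigma\ge0$, with $\re a+\sigma=0$ at the $k$-th roots of unity. Also $\Dir(a)\lesssim k^{-1}\beta^2\log(1/\beta)\lesssim\ell$. With a constant $C_3$ to be fixed in Step 3, define
\[
h=\chi_1a+\sigma b_1-C_3\ell b_2,\qquad z=f(w)=we^{h(w)} .
\]
The function $\chi_1a$ is holomorphic on $\overline\D$ and vanishes at $0$. For large $N$ we have $|h'|\le\frac13$, so $f$ is starlike, and bi-Lipschitz in logarithmic coordinates.

In case (II), $a$ is a power series in $w^k$ and $m<k/2$. So Parseval's identity gives $\Dir(\chi_1a)\lesssim X\Dir(a)$. Also $\sigma^2\le\ell X$. Thus in both cases
\begin{equation}\label{hfacts}
h(0)\asymp\sigma X,\qquad\Dir(h)\lesssim\ell X,\qquad\re h\ge-C_3\ell\re b_2\ge-C_3\ell\ \text{ on }\overline\D,
\end{equation}
the last by the minimum principle. For $\log|w|=O(\ell)$,
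\begin{equation}\label{reh}
\re h(w)=\chi_1(e^{i\theta})(\re a(w)+\sigma)-C_3\ell\chi_2(e^{i\theta})+o(\ell X),
\end{equation}
because the error is $0$ in case (I) and $O(\sigma\ell/X)$ in case (II).

\medskip\noindent\emph{Step 3: the domain and the function.} In case (I) call every sector $S_j$ \emph{used}. In case (II) call $S_j$ used if $|2\pi j/n|\le3X$. Put $r=r_1e^{-(C_3+2)\ell}$ and $\delta_1=1/(nN)$. By \eqref{hfacts}, the disk $|z|\le re^\ell$ lies in $f(\D_{r_1})$.

Let $Y$ be the union of $\overline{\D_r}$ and the images in the $z$-plane of the arms $A_j$ in used sectors. It is a closed Jordan domain. Let $Y^*$ be the union of $\{|z|\le re^{\delta_1}\}$ and the image of the part of $A^*$ within angle $\delta_1$ of a used sector. On $Y^*$ we have $\log(|z|/r)\le1/k$. In case (II), that part of $A^*$ has $|\theta|\le3X+O(1/k)$ by \eqref{psi}. Define
\[
\varphi(z)=\mu w+\chi_2(w)\bigl(\cE(w)-\mu w\bigr).
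\]

By Lemma \ref{arms}(a), $\chi_2\omega$ is holomorphic on $|w|\le r_1e^\ell$ and vanishes at $0$. It is $o(1/n)$ there by the maximum principle. So for $|w|\le r_1$ we have $\varphi=\mu w(1+\chi_2\omega)$ and $d\varphi/dw=\mu(1+o(1))$.

On the rest of $Y^*$ we have $\varphi=\cE$ in case (I). In case (II), by \eqref{negl} and Lemma \ref{arms}(d), $\varphi-\cE$ and its derivative are $O(e^{-k^{1/5}})$ there if $C_2$ is large. Hence $\varphi$ is holomorphic on $Y^*$ and satisfies the size conditions of Lemma \ref{transfer} with $T=e^{O(\lambda)}$. Also $\varphi'(0)=\mu e^{-h(0)}$.

Every point of $Y^*\setminus Y$ has $\log|w|=O(\ell)$. In used sectors this is because $|w|>r_1$. In unused sectors it follows from $|z|>r$ and \eqref{reh}, since $|f|$ increases along radii. Each such point is of one of three kinds.
\begin{itemize}
\item It has $\dist(u,[H,\infty))<\frac15$. Then $\log|\cE/w|\ge\log(1+N/k)\ge(\log N)/k$, while $\re h\le1/k$.
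\item It has $|u|>U_j$. Then $\log|\cE/w|\ge-O(\ell)$ and $\re a+\sigma=O(\ell)$, by Lemma \ref{arms}(c).
\item It lies in an unused sector. Then $\dist(u,[0,\infty))=o(1)$, so $\log|\cE/w|\ge-O(\ell)$, and $\chi_1$ is negligible by \eqref{negl}.
\end{itemize}
The constants in this list do not depend on $C_3$. By \eqref{reh} we can therefore fix $C_3$ so that
\begin{equation}\label{margin}
\log|\varphi/(\mu z)|\ge\ell\qquad\text{on }Y^*\setminus Y,\text{ for }|\theta|\le4X .
\end{equation}
In case (I) this covers every point. In case (II) the remaining points have $r<|z|\le re^{\delta_1}$. There $|\chi_2\omega|\le o(\ell)\chi_2(e^{i\theta})+o(\ell X)$, so by \eqref{reh}
\begin{equation}\label{flat}
\log|\varphi/(\mu z)|=\log|1+\chi_2\omega|-\re h\ge-\ell X .
\end{equation}

\medskip\noindent\emph{Step 4: the Green function $G$ of $Y$.} Since $Y$ lies in the disk $|z|\le re^{1/k}$, we have $G\ge1/k$ on the circle $|z|=re^{2/k}$. We join each point of $\partial Y^*$ to this circle by a Harnack chain of $O(\lambda)$ disks outside $Y$.

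We mainly use the local coordinate $\log v$. In it the unit disk is the strip $|\arg v|<\pi/2$, and $du/d\log v=4(u-H)$. The branch point $v=1$ stays at distance $\gtrsim1$ from the paths on which we use this coordinate. There are three cases.
\begin{itemize}
\item The point is in a used sector and $\dist(u,[H,\infty))=\frac1{10}$. Increase $|\arg v|$ to $3\pi/8$ with $|v|$ fixed; this does not increase $\dist(u,[H,\infty))$ while the path is in $\Sigma$. Then increase $|v|$.
\item The point has $|u|=U_j+\frac1{10}$. Increase $|v|$ with $\arg v$ fixed.
\item The point is in an unused sector. In the coordinate $\log\tau$, the part of this sector outside $Y$ is a rectangle with sides $\asymp\ell$ and $2\pi/n$, one of its short sides being replaced by a Lipschitz graph. The point is at distance $\gtrsim\delta_1$ from $Y$ and from $|\tau|=1$. So $O(\log N)$ disks lead to the point $v=3$ on the axis of the sector. Then increase $v$.
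\end{itemize}
In the first two cases, after the path has travelled a length $t$, its distance to $Y$ and to the edges of the strip is $\gtrsim\min(1,e^{-O(\lambda)}+t)$. On the last part of the third path this distance is $\gtrsim1$.

Stop when $|w|$ first equals $e^{-\ell}$. By \eqref{psi} this happens with $\log|v|=O(n\ell/\re\gamma)=O(\lambda)$, so $O(\lambda)$ disks have been used. They stay in $|w|<1$, since $d\log w/d\log v=O(1/n)$ on them. Finally move radially outwards in the $z$-plane. This takes $O(\log N)$ disks, because $Y$ lies inside the curve $f(\{|w|=e^{-2\ell}\})$, a Lipschitz graph in logarithmic coordinates.

Hence $G\ge\delta:=e^{-O(\lambda)}/k$ on $\partial Y^*$, and so $Y_\delta\subset Y^*$. If $C_2$ is large, then $d\delta\ge C(T+\log d)$ and $d\delta\ge32N$; here we use $\log k\le N^3$.

Now consider a point of $Y_\delta\setminus Y$ with $|\theta|>4X$. In the $\log z$-plane, take the open square of side $2/k$ that contains the point and has its base on $|z|=r$, centred at the argument of the point. This square misses $Y$, and $G\ge1/k$ on the side opposite the base. Comparing $G$ with the harmonic measure of that side gives $\log(|z|/r)\lesssim G(z)<\delta$. Together with \eqref{margin} and \eqref{flat}, this shows that \eqref{collar} holds with
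\[
K=\mu\exp(-\ell X-C/d).
\]
Note that $Kr=1+o(1)$.

\medskip\noindent\emph{Step 5: the capacity of $Y$.} Put $F(w)=w\,r^{1-b_2(w)}$. This is a starlike self-map of $\D$ with $F(w)=w+O(\ell)$ and $F'=1+o(1)$. The function
\[
\log\frac{f(F(w))}w=(1-b_2)\log r+h\circ F
\]
has derivative at most $\frac12$ in modulus, and its Dirichlet integral is $O(\ell X)$.

In case (I), $F$ is the identity and $Y\subset f(F(\overline\D))$. In case (II), $F(\D)$ contains the used arms in the $w$-plane, by \eqref{negl}. On $\partial\D$, \eqref{hfacts} and $\log r\le-C_3\ell$ give
\[
\log|f\circ F|\ge(1-\chi_2)\log r-C_3\ell\chi_2-O(\ell^2/X)\ge\log r-\ell X .
\]
As $f\circ F$ is starlike, in both cases $Y\subset e^{\ell X}f(F(\overline\D))$. Lemma \ref{area} now gives
\[
\log\capa Y\le\log r+h(0)+O(\ell X).
\]
Insert this, $\varphi'(0)=\mu e^{-h(0)}$ and the value of $K$ into Lemma \ref{transfer}. We obtain the stated bound for $L_c$, and $\log S(P)\ge h(0)-\ell X-O(1/d)$. Since $h(0)\asymp\ell X\sqrt{N\log N}$, the proposition follows.
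\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

The upper bound follows from Theorem \ref{thm1}, Result \ref{resJN} and $S(P)\le4$.

For the lower bound let $\varepsilon=L_c/d$, so that $2(\log d)/d\le\varepsilon\le1$. Put $\varepsilon'=\varepsilon/C_4$, where $C_4\ge N_1$ is an absolute constant so large that
\[
C(d\varepsilon'+1)+\log d\le L_c
\]
for large $d$, with $C$ as in Proposition \ref{lower}. For large $d$ we also have $\varepsilon'\ge1/d$. Let $N_d=C_5^{-1}\sqrt{\log d/\log\log\log d}$, with $C_5$ so large that $e^{C_2\lambda}\le d^{1/100}$ whenever $N_1\le N\le N_d$.

If $\varepsilon'\ge d^{-1/2}$, use case (I) with
\[
N=\min(N_d,1/\varepsilon'),\qquad k=\lceil1/(N\varepsilon')\rceil .
\]
Either $k=1$, or $N=N_d$ and $k\le d^{1/2}$. If $\varepsilon'<d^{-1/2}$, use case (II) with
\[
N=N_d,\qquad k=\lceil(\varepsilon')^{-0.95}\rceil,\qquad X=kN\varepsilon' .
\]
Then $d^{0.47}\le k\le2d^{0.95}$ and $k^{-1/10}\le X\le2Nd^{-1/40}$.

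In both cases the hypotheses of Proposition \ref{lower} hold for large $d$, and $\varepsilon'/2\le\ell X\le\varepsilon'$. We obtain $P\in\cP_{d,c'}$ with $c'\ge c$ and
\[
S(P)-1\ge\log S(P)\gtrsim\varepsilon\sqrt{N\log N}\gtrsim\min\Bigl\{\varepsilon\Lambda(d),\sqrt{\varepsilon\log(2e/\varepsilon)}\Bigr\}.
\]
The term $C/d$ has been absorbed, since $d\varepsilon\ge2\log d$. \qed

\end{document}
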